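\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sym}{\RR^{2\times 2}_{s,0}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\title{A short proof of the isotropic realizability of strain fields for the two-dimensional Stokes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The strain field $e(U)$ of a plane incompressible flow is isotropically realizable if it solves the Stokes equation for some positive viscosity. Briane proved, by means of a semilinear wave equation, that a small periodic perturbation of a non-zero constant strain is realizable in a given disk, the admissible size of the perturbation depending on the disk. We give an elementary proof which uses only the linear system $\partial_s f=Pg$, $\partial_t g=Qf$. The positivity of the viscosity comes from the choice of rapidly growing data on the two axes. The same argument provides a viscosity in the whole plane, under an explicit smallness condition on the first derivatives only, and without periodicity. The local realizability of a non-vanishing strain field follows by a cut-off.
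\end{abstract}

\section{Introduction}
Given a field which satisfies the natural differential constraints, one may ask whether it actually occurs in some heterogeneous isotropic medium. This realizability problem was studied for electric fields by Briane, Milton and Treibergs \cite{BMT}, and for current fields by Briane and Milton \cite{BrMi}. Briane \cite{Bri} then considered plane incompressible flows. If $U:\RR^2\to\RR^2$ is divergence free, its strain field $e(U)=\frac12(DU+DU^T)$ is called \emph{isotropically realizable} in an open set $\Omega$ when
\begin{equation}\label{Stokes}
-\Div\big(\mu\,e(U)\big)+\nabla p=0\quad\mbox{in }\Omega,
\end{equation}
for some continuous viscosity $\mu>0$ and some continuous pressure $p$.

The main result of \cite{Bri} (Theorem~3.1 there) is the following. Fix a zero trace matrix $M$ with $M+M^T\neq0$, and consider the divergence free fields $U\in C^5(\RR^2)^2$ for which $U(X)-MX$ is periodic. Then:
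\begin{enumerate}
\item[(i)] for each $R>0$ there is $\varepsilon_R>0$ such that, whenever $\|U(X)-MX\|_{C^5(\RR^2)}<\varepsilon_R$, the field $e(U)$ is realizable in the disk $D(0,R)$ with a viscosity $\mu_R$ of class $C^2$;
\item[(ii)] the viscosities can be chosen so that $\mu_S=\mu_R$ in $D(0,R)$, when the smallness condition holds for two radii $S>R$;
\item[(iii)] if the numbers $\varepsilon_R$ have a positive lower bound, the perturbations smaller than this bound are realizable in $\RR^2$ with a viscosity of class $C^2$.
\end{enumerate}
Whether such a lower bound exists is left open in \cite{Bri}. The proof given there eliminates the pressure and sets $\mu=e^u$, which produces a semilinear wave equation for $u$. This equation is put in canonical form, and its coefficients are truncated with the help of Fourier series. It is then solved by a small data existence lemma due to P.~G\'erard, which is quoted without proof. Assertion (ii) requires in addition a uniqueness theorem for nonlinear wave equations.

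In this note we keep the pressure and the linearity of \eqref{Stokes}. In coordinates $(s,t)$ which follow the eigenvectors of $e(U)$, the Stokes equation reduces to $\partial_s f=Pg$, $\partial_t g=Qf$, and the viscosity is a combination of $f$ and $g$ with positive weights. When the same even function $F>0$ is prescribed on both axes, the solution differs from its data by a term controlled by the \emph{primitive} of $F$. Hence the viscosity is positive everywhere as soon as $F$ grows fast enough. No nonlinear wave equation, truncation or lifespan estimate is involved. We rely only on the contraction principle, the inverse function theorem and the basic theory of ordinary differential equations.

Several ingredients are classical. The equilibrium equations along the principal directions go back to Lam\'e \cite{Lam}, and are known as the Maxwell--Lam\'e equations (see, \emph{e.g.}, \cite{Ogd}). In elastography, \eqref{Stokes} is regarded as a linear hyperbolic equation for the shear modulus in order to study uniqueness (see \cite{BaGo}). The solution of the characteristic problem by iteration is due to Picard and Darboux (see the account in \cite{JeKo}, Section~2), and we carry it out with an exponential weight in the manner of Bielecki \cite{Bie}. Global characteristic coordinates are already used in \cite{Bri}, Lemma~3.4. Our Lemma~\ref{lem.coo} is a variant of that lemma, for which we give a short direct proof. What we add is the positivity argument of Lemma~\ref{lem.pos}, and its application to the realizability problem.

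In Section~\ref{s.glo} we prove the realizability in the whole plane (see Theorem~\ref{thm.main}), and we deduce (i), (ii) and (iii) with $\varepsilon_R=\frac18|M+M^T|$ for every $R$ (see Corollary~\ref{cor.per}). In Section~\ref{s.loc} we recover the local result of \cite{Bri}, and we show the limits of the global result on two examples.

\subsection*{Notations}
\begin{itemize}
\item $X=(x,y)$ is a point of $\RR^2$, $I_2$ is the identity matrix, and $R_\perp$ is the rotation of angle $\pi/2$.
\item $\Sym$ is the space of symmetric $2\times2$ matrices with zero trace. We write $A:B:={\rm tr}\,(A^TB)$ and $|A|:=\sqrt{A:A}$.
\item $v\otimes w:=[v_iw_j]_{1\leq i,j\leq2}$. The operator $\Div$ acts on columns, so that
\begin{equation}\label{Divvw}
\Div(v\otimes w)=(\dv v)\,w+(v\cdot\nabla)\,w.
\end{equation}
\item $\|\varphi\|_{C^k(S)}$ is the largest of the uniform norms on $S$ of the partial derivatives of order at most $k$ of the components of $\varphi$.
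\end{itemize}

\section{Global realizability in the plane}\label{s.glo}
\subsection{The main result}
The result holds for any field with values in $\Sym$ which makes a uniformly acute angle with a fixed matrix. The field need not be a symmetrized gradient.

\begin{Thm}\label{thm.main}
Let $k\geq1$ be an integer and let $E\in C^{k+1}(\RR^2;\Sym)$. Assume that for some $E_0\in\Sym$ and some $\delta>0$,
\begin{equation}\label{cone}
E:E_0\geq\delta\,|E|\,|E_0|>0\quad\mbox{in }\RR^2.
\end{equation}
Then there exist $\mu,p\in C^k(\RR^2)$ such that
\begin{equation}\label{StokesE}
\mu>0\quad\mbox{and}\quad-\Div(\mu E)+\nabla p=0\quad\mbox{in }\RR^2.
\end{equation}
\end{Thm}

Condition \eqref{cone} holds with $\delta=\frac13$ as soon as
\begin{equation}\label{ball}
E_0\neq0\quad\mbox{and}\quad|E-E_0|\leq\tfrac12|E_0|\quad\mbox{in }\RR^2,
\end{equation}
since then $E:E_0\geq\frac12|E_0|^2$ and $\frac12|E_0|\leq|E|\leq\frac32|E_0|$. This gives Briane's theorem in the following stronger form.

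\begin{Cor}\label{cor.per}
Let $M$ be a zero trace matrix with $M+M^T\neq0$, and set $\varepsilon:=\frac18|M+M^T|$. If $U\in C^4(\RR^2)^2$ is divergence free and $\|U(X)-MX\|_{C^1(\RR^2)}\leq\varepsilon$, then $e(U)$ is isotropically realizable in $\RR^2$ with a viscosity $\mu\in C^2(\RR^2)$. In particular, assertions {\rm(i)}, {\rm(ii)} and {\rm(iii)} hold with $\varepsilon_R:=\varepsilon$ and $\mu_R:=\mu|_{D(0,R)}$.
\end{Cor}

\begin{proof}
Set $E_0:=\frac12(M+M^T)$ and $W(X):=U(X)-MX$. We have
\[
|e(U)-E_0|=|e(W)|\leq|DW|\leq2\varepsilon=\tfrac12|E_0|.
\]
Thus $E:=e(U)$ satisfies \eqref{ball}, and Theorem~\ref{thm.main} applies with $k=2$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm.main}.}
We first introduce coordinates adapted to the eigenvectors of $E$, then write the Stokes equation in these coordinates, and finally select a solution with positive viscosity. The two lemmas used along the way are proved in Section~\ref{ss.lem}.

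\medskip\noindent{\it First step: Principal coordinates.}
\par\noindent
Both \eqref{cone} and \eqref{StokesE} are invariant under a rotation of the axes, so we may assume that $E_0$ is a positive multiple of $\diag(1,-1)$. Then \eqref{cone} reads $E_{11}\geq\delta r>0$, where $r:=(E_{11}^2+E_{12}^2)^{1/2}$. The functions $r$ and $\theta:=\frac12\arctan(E_{12}/E_{11})$ are of class $C^{k+1}$, and $|\theta|\leq\frac12\arccos\delta<\frac\pi4$. Since $E_{11}=r\cos2\theta$ and $E_{12}=r\sin2\theta$, we have
\begin{equation}\label{nm}
E=r\,(n\otimes n-m\otimes m),\quad\mbox{where}\quad
n:=\begin{pmatrix}\cos\theta\\ \sin\theta\end{pmatrix},\quad
m:=\begin{pmatrix}-\sin\theta\\ \cos\theta\end{pmatrix}.
\end{equation}

\begin{Lem}\label{lem.coo}
Let $\theta\in C^{k+1}(\RR^2)$ with $\sup|\theta|<\frac\pi4$, and let $n,m$ be as in \eqref{nm}. There exist a $C^{k+1}$-diffeomorphism $(s,t)$ of $\RR^2$ onto $\RR^2$ and two positive functions $a,b\in C^k(\RR^2)$ such that $\nabla s=a\,n$ and $\nabla t=b\,m$.
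\end{Lem}

\noindent
We use the same letter for a function of $(x,y)$ and for its expression in the variables $(s,t)$. The operators $\nabla$, $\dv$ and $\Div$ always refer to $(x,y)$. By the chain rule,
\begin{equation}\label{chain}
n\cdot\nabla=a\,\partial_s\quad\mbox{and}\quad m\cdot\nabla=b\,\partial_t.
\end{equation}

\medskip\noindent{\it Second step: Reduction to a linear system.}
\par\noindent
For $f,g\in C^k(\RR^2)$, define the functions of class $C^k$
\begin{equation}\label{mup}
\mu:=\frac{bf+ag}{2r}\quad\mbox{and}\quad p:=\frac{ag-bf}{2}.
\end{equation}
From \eqref{nm} and $I_2=n\otimes n+m\otimes m$ we get
\[
\mu E-p\,I_2=(b\,n)\otimes(f\,n)-(a\,m)\otimes(g\,m).
\]
The fields $b\,n=-R_\perp\nabla t$ and $a\,m=R_\perp\nabla s$ are divergence free. Hence \eqref{Divvw} and \eqref{chain}, together with $\partial_sn=(\partial_s\theta)\,m$ and $\partial_tm=-(\partial_t\theta)\,n$, give
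\begin{equation}\label{ML}
\begin{aligned}
\Div(\mu E)-\nabla p&=ab\,\big[\partial_s(f\,n)-\partial_t(g\,m)\big]\\
&=ab\,\big[(\partial_sf+g\,\partial_t\theta)\,n-(\partial_tg-f\,\partial_s\theta)\,m\big].
\end{aligned}
\end{equation}

\medskip\noindent{\it Third step: Choice of a solution with positive viscosity.}

\begin{Lem}\label{lem.pos}
Let $P,Q\in C^k(\RR^2)$ with $k\geq1$, and let $a,b$ be positive continuous functions on $\RR^2$. There exist $f,g\in C^k(\RR^2)$ such that
\begin{equation}\label{sys}
\partial_sf=Pg,\quad\partial_tg=Qf\quad\mbox{and}\quad bf+ag>0\quad\mbox{in }\RR^2.
\end{equation}
\end{Lem}

\noindent
Apply this lemma with $P:=-\partial_t\theta$ and $Q:=\partial_s\theta$. The right-hand side of \eqref{ML} vanishes, and the function $\mu$ of \eqref{mup} is positive. This is \eqref{StokesE}.\hfill$\Box$

\subsection{Proofs of the two lemmas}\label{ss.lem}
\noindent{\bf Proof of Lemma~\ref{lem.coo}.}
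The function $q:=\tan\theta$ is of class $C^{k+1}$, and $\kappa:=\sup|q|<1$. The integral curves of $n$ and of $m$ are the graphs of the solutions of
\[
\frac{dy}{dx}=q(x,y)\quad\mbox{and}\quad\frac{dx}{dy}=-\,q(x,y),
\]
respectively. Recall that for a scalar differential equation with a bounded $C^{k+1}$ right-hand side, the solution through a given point is unique, is defined on $\RR$, and has a $C^{k+1}$ dependence on that point. Moreover, its derivative with respect to the initial value is an exponential, hence positive (see \cite{Har}, Chapters~II and~V).

Let $t(X)$ be the ordinate at which the integral curve of $n$ through $X$ meets the $y$-axis, and let $s(X)$ be the abscissa at which the integral curve of $m$ through $X$ meets the $x$-axis. Then $s,t\in C^{k+1}(\RR^2)$, $\partial_xs>0$ and $\partial_yt>0$. By construction $m\cdot\nabla s=n\cdot\nabla t=0$. Therefore $\nabla s=a\,n$ and $\nabla t=b\,m$, with the positive $C^k$ functions $a:=\partial_xs/\cos\theta$ and $b:=\partial_yt/\cos\theta$.

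The Jacobian of $(s,t)$ is $ab>0$, so it only remains to check that $(s,t)$ is bijective. For any $(s_0,t_0)\in\RR^2$, the sets $\{t=t_0\}$ and $\{s=s_0\}$ are the graphs $y=\varphi(x)$ and $x=\psi(y)$ of two $\kappa$-Lipschitz functions on $\RR$. They have exactly one common point, because $\psi\circ\varphi$ is a contraction of $\RR$.\hfill$\Box$

\bigskip\noindent{\bf Proof of Lemma~\ref{lem.pos}.}
Let $F\in C^\infty(\RR)$ be an even positive function, to be chosen at the end. For $Z=(f,g)$ set
\[
Z_0(s,t):=\big(F(t),F(s)\big),\quad
KZ(s,t):=\left(\int_0^s(Pg)(\sigma,t)\,d\sigma,\ \int_0^t(Qf)(s,\tau)\,d\tau\right).
\]
The two differential equations of \eqref{sys} hold for any $C^k$ solution of
\begin{equation}\label{Vol}
Z=Z_0+KZ.
\end{equation}

\medskip\noindent{\it First step: Solution of \eqref{Vol}.}
\par\noindent
For $\rho>0$, let $S_\rho:=[-\rho,\rho]^2$ and
\[
\lambda=\lambda(\rho):=1+2^{k+1}\big(\|P\|_{C^k(S_\rho)}+\|Q\|_{C^k(S_\rho)}\big).
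\]
For $\ell\in\{0,k\}$, equip $C^\ell(S_\rho)$ with the equivalent norm
\[
\|\varphi\|_\ell:=\max_{i+j\leq\ell}\ \max_{S_\rho}\ \lambda^{-i-j}\,e^{-\lambda(|s|+|t|)}\,|\partial_s^i\partial_t^j\varphi|,
\]
the norm of a pair being the larger of the norms of its components. Integration from $0$ in the variable $s$ has operator norm at most $1/\lambda$. Indeed, for $i\geq1$ it cancels one derivative, and for $i=0$ we use $\int_0^{|s|}e^{\lambda\sigma}d\sigma\leq e^{\lambda|s|}/\lambda$. The same holds in the variable $t$. By Leibniz' rule and $\lambda\geq1$, multiplication by $P$ has norm at most $2^k\|P\|_{C^k(S_\rho)}\leq\lambda/2$, and likewise for $Q$. Hence
\begin{equation}\label{half}
\|KZ\|_\ell\leq\tfrac12\,\|Z\|_\ell\quad\mbox{for any }Z\in C^\ell(S_\rho)^2.
\end{equation}
Taking $\ell=k$, we see that \eqref{Vol} has a unique solution in $C^k(S_\rho)^2$. Its restriction to a smaller square $S_{\rho'}$ solves \eqref{Vol} there, so these solutions define a single solution $Z=(f,g)\in C^k(\RR^2)^2$.

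\medskip\noindent{\it Second step: Choice of $F$.}
\par\noindent
In $KZ_0$ the function $F(s)$ is integrated in $s$, and the function $F(t)$ is integrated in $t$. Both components of $KZ_0$ are thus bounded on $S_\rho$ by $\frac\lambda2\int_0^\rho F$. Since $Z-Z_0=KZ_0+K(Z-Z_0)$, inequality \eqref{half} with $\ell=0$ yields $\|Z-Z_0\|_0\leq2\,\|KZ_0\|_0\leq\lambda\int_0^\rho F$. It follows that
\begin{equation}\label{err}
\max\big(|f-F(t)|,\,|g-F(s)|\big)\leq\lambda\,e^{2\lambda\rho}\int_0^\rho F\quad\mbox{in }S_\rho.
\end{equation}
Fix an even positive function $H\in C^\infty(\RR)$ such that
\[
H(\rho)\geq\lambda(\rho)\,e^{2\lambda(\rho)\rho}\,\max_{S_\rho}\frac{a+b}{\min(a,b)}\quad\mbox{for any }\rho>0.
\]
Such a function exists because the right-hand side is finite and non-decreasing in $\rho$. This right-hand side does not depend on $F$, so we are free to choose
\[
F(\rho):=H(\rho)\cosh\left(\int_0^\rho H\right),\quad\mbox{for which}\quad\int_0^\rho F=\sinh\left(\int_0^\rho H\right).
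\]
The function $F$ is smooth, even and positive, as required.

At the origin we have $f=g=F(0)>0$. At any other point $(s,t)$, take $\rho:=\max(|s|,|t|)$. One of the two positive numbers $F(s)$, $F(t)$ is equal to $F(\rho)$, so that $b\,F(t)+a\,F(s)\geq\min(a,b)\,F(\rho)$. Combining this with \eqref{err}, we obtain
\[
bf+ag\geq\min(a,b)\left(F(\rho)-H(\rho)\int_0^\rho F\right)>0,
\]
since $\cosh>\sinh$.\hfill$\Box$

\section{Local realizability and two examples}\label{s.loc}
\subsection{Realizability near a point where the strain is not zero}
Theorem~2.1 of \cite{Bri} provides a continuous viscosity and a continuous pressure near such a point when $U$ is of class $C^4$. It has a separate proof there. It is contained in the following consequence of Theorem~\ref{thm.main}.

\begin{Cor}\label{cor.loc}
Let $U\in C^{k+2}(\RR^2)^2$, $k\geq1$, be divergence free, and assume that $e(U)(X_*)\neq0$. Then $e(U)$ is isotropically realizable in a neighborhood of $X_*$, with $\mu$ and $p$ of class $C^k$.
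\end{Cor}

\begin{proof}
Let $E_0:=e(U)(X_*)$. Take a smooth function $\chi:\RR^2\to[0,1]$ which is equal to $1$ near $X_*$ and is supported in the set where $|e(U)-E_0|\leq\frac12|E_0|$. The field $E:=E_0+\chi\,(e(U)-E_0)$ satisfies \eqref{ball} and agrees with $e(U)$ near $X_*$. We conclude by Theorem~\ref{thm.main}.
\end{proof}

\subsection{The viscosity cannot always be periodic}
For $c>0$, consider the divergence free field $U(x,y):=\big(x-\frac c\pi\cos(2\pi y),-y\big)$, for which
\[
e(U)=\begin{pmatrix}1&c\sin(2\pi y)\\ c\sin(2\pi y)&-1\end{pmatrix}.
\]
Condition \eqref{cone} holds with $E_0=\diag(1,-1)$ and $\delta=(1+c^2)^{-1/2}$, so $e(U)$ is realizable in $\RR^2$ for every $c$. Briane showed that it is not realizable in the torus (\cite{Bri}, Proposition~4.1). Hence one cannot require a periodic viscosity in Corollary~\ref{cor.per}, even for arbitrarily small periodic perturbations.

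\subsection{The threshold must depend on the mean strain}
In assertion (i) the matrix $M$ is fixed before $\varepsilon_R$, and this order is necessary. For $c>0$, let
\[
U(x,y):=\left(c\int_0^y\sin^2(\pi\tau)\,d\tau,\ 0\right)\quad\mbox{and}\quad M:=\begin{pmatrix}0&c/2\\0&0\end{pmatrix}.
\]
The function $U(X)-MX$ is periodic, and its $C^5$-norm tends to $0$ with $c$. Suppose that \eqref{Stokes} holds near the origin with $\mu$ of class $C^2$. Taking the curl, we find that $w:=\mu\sin^2(\pi y)$ solves $\partial^2_{xx}w=\partial^2_{yy}w$, while $w=\partial_yw=0$ on $\{y=0\}$. By d'Alembert's formula $w$ vanishes near the origin, so $\mu$ cannot be positive.

\end{document}
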